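# A Superexponential Lower Bound for Line Cover and Related Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Line Cover asks whether $n$ given points in the plane lie on $k$ lines. It is a textbook fixed-parameter tractable problem. The fastest known algorithm takes $2^{\Theta(k\log k)}n^{O(1)}$ time, whereas the Exponential Time Hypothesis (ETH) was only known to exclude time $2^{o(k)}n^{O(1)}$.

We prove that the dependence on $k$ cannot be single-exponential. Under ETH, there is a constant $c>0$ such that no algorithm solves Line Cover in time $2^{ck\log\log k}n^{O(1)}$. The same bound holds for Hyperplane Cover in every fixed dimension $d\ge2$. It also holds for approximating Line Clustering, or Projective Clustering with flats of positive dimension, within any factor.

## 1 Introduction

Line Cover is among the first examples in a course on parameterized algorithms [7].

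> **Line Cover**
>
> **Input:** A set $S$ of $n$ points in $\mathbb R^2$ and an integer $k$.
>
> **Question:** Are there $k$ lines whose union contains $S$?

A line through more than $k$ input points belongs to every solution. This rule leaves at most $k^2$ points, and exhaustive search then takes $k^{O(k)}$ time. Twenty years of improvements have kept the running time in this form. The basic question is whether $2^{O(k)}n^{O(1)}$ time is possible, as it is for Vertex Cover.

The answer also matters for the generalizations studied by Bentert, Fomin, Golovach, Saha, Seetharaman, Simonov, and Upasana [6]. All of them are special cases of the following problem.

> **Projective Clustering**
>
> **Input:** A set $S$ of $n$ points in $\mathbb R^d$ and integers $r$ and $k$.
>
> **Task:** Find $k$ affine subspaces of dimension $r$ ($r$-flats) that minimize the sum, over $S$, of the squared distance to the nearest one.

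Line Clustering is the case $d=2$, $r=1$. Hyperplane Cover asks whether the optimum is zero when $r=d-1$. Bentert et al. ask for approximation algorithms with running time $g(d,k)n^{O(1)}$. Any such algorithm recognizes instances of cost zero, so a lower bound for Line Cover restricts $g$ regardless of the approximation ratio.

**Our contribution.** We answer the basic question in the negative.

**Theorem 1.** *Assuming ETH, there is a constant $c>0$ such that Line Cover cannot be solved in $2^{ck\log\log k}n^{O(1)}$ time, even if all coordinates are integers bounded by a polynomial in $n$.*

To the best of our knowledge, this is the first lower bound for Line Cover whose exponent is superlinear in $k$. It does not reach the exponent $k\log k$ of the known algorithms.

The standard route to superexponential lower bounds [15] lets each object in a solution encode a variable with a large domain. In a covering problem, the constraint "$x\ne i$ or $x'\ne j$" then becomes an element contained in all but one of the sets for $x$. The sets for $x$ therefore overlap heavily, while two lines share at most one point. We instead enforce the constraints by making it too expensive to cover any point twice.

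The bound extends to flats of every fixed positive dimension.

**Theorem 2.** *Fix $1\le r<d$. Assuming ETH, there is a constant $c>0$ such that no algorithm decides in $2^{ck\log\log k}n^{O(1)}$ time whether $n$ points in $\mathbb R^d$ lie on $k$ flats of dimension $r$. In particular, this running time is impossible for Hyperplane Cover, and for approximating Line Clustering or Projective Clustering within any finite factor.*

**Related Work.** Megiddo and Tamir [16] proved that Line Cover is NP-hard. Langerman and Morin [14] gave a $k^{O(dk)}n^{O(1)}$-time algorithm for Hyperplane Cover. It was improved by Wang, Li, and Chen [19], and for the plane by Afshani et al. [1], who obtained $(Ck/\log k)^kn^{O(1)}$. In terms of $n$, the bound $2^nn^{O(1)}$ of [1] was recently lowered to $2^{7n/8+o(n)}$ [20].

Kratsch, Philip, and Ray [13] proved that the quadratic kernel is essentially optimal. Their reduction from Vertex Cover is linear in the parameter and gives the previous ETH bound $2^{\Omega(k)}$. Bentert et al. [6] proved that exact Line Clustering is W[1]-hard. Their instances have positive cost, so this does not bound the complexity of Line Cover.

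We use several known ideas. Penalizing a pair of lines by a point at their crossing appears in [6], and garbage collection is a classical device in reductions [10]. Packing bits into large symbols and guessing how often each symbol occurs follows Cygan et al. [8]. Point sets whose dense subsets contain full lines arise in lower bounds for $\varepsilon$-nets [2, 3, 11], and our use of containers on random subsets of a grid follows Balogh and Solymosi [3]. We also use Behrend's sphere [4], the modular paraboloid of Pór and Wood [17], and Erdős's lattice vectors of equal length [9].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\mathbb Z_X$ for the integers modulo $X$. Logarithms have base two. From number theory we use the prime number theorem for progressions modulo $4$, unique factorization in $\mathbb Z[i]$, and Jacobi's bound: a positive integer $h$ has $O(h^3)$ representations as a sum of eight squares.

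Suppose that among $h$ events, any $j$ specified ones occur together with probability at most $p^j$. The union bound and $\binom hj\le(eh/j)^j$ give
$$\Pr[\text{at least }s\text{ of the events occur}]\le2^{-s}\qquad\text{for }s\ge6hp.\tag{1}$$

**Complexity.** ETH asserts that, for some $\eta>0$, 3-SAT with $N$ variables has no $O(2^{\eta N})$-time algorithm. By the sparsification lemma [12] and the usual splitting of variables, ETH implies the same, with a smaller $\eta$, for formulas with at most $N$ variables, at most $N$ clauses, and at most three occurrences of each variable. Clauses have at most three literals.

**Routing and containers.** The first tool is classical [5].

**Proposition 3.** *Every permutation of a finite product $A_1\times\dots\times A_d$ is a composition of $2d-1$ permutations that change only coordinate $1,2,\dots,d,\dots,2,1$, respectively.*

*Proof.* Let $A'=A_2\times\dots\times A_d$. For each element, join its $A'$-part to the $A'$-part of its image. The resulting bipartite multigraph is $|A_1|$-regular, so it has a proper edge coloring with colors from $A_1$. Change the first coordinate of each element to its color. Route within each color by induction, and then correct the first coordinate. ∎

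The second tool is the container theorem of Saxton and Thomason [18, Corollary 3.6], with explicit constants as in [3]. We state it with a slightly stronger hypothesis.

**Proposition 4.** *Let $\mathcal H$ be an $a$-uniform hypergraph with $h$ vertices and average degree $\bar d>0$, in which any $j$ vertices lie in at most $\Delta_j$ common edges. Let $0<\theta<1/2$ and $0<\tau<1/(200a\,a!^2)$ satisfy*
$$2^{a^2}\sum_{j=2}^a\frac{\Delta_j}{\bar d\,\tau^{j-1}}\le\frac{\theta}{12\,a!}.$$
*Then there is a family $\mathcal C$ of vertex sets such that every independent set is contained in a member of $\mathcal C$, every member spans at most $\theta e(\mathcal H)$ edges, and*
$$\log|\mathcal C|\le1000a\,a!^3\,h\tau\log(1/\theta)\log(1/\tau).$$

## 3 Superexponential hardness of Line Cover

In this section we prove Theorem 1, using one lemma whose proof is in Section 4. In both sections, $N$ is sufficiently large, and

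- $a$ is the largest even integer with $a^6\le\log N$;
- $q$ is the largest power of $8$ with $q^{50}\le a$;
- $X$ is the least integer with $X^{162}q\log q\ge3N$.

Thus
$$\log q=\Theta(\log\log N),\qquad \log X=\Theta(a^6),\qquad X^{162}q=O(N/\log\log N).$$

A point of a finite set $T$ is *crowded* if it lies on a line containing more than $a$ points of $T$. The *defect* $\operatorname{def}(T)$ is the number of crowded points plus the largest size of a subset of $T$ with no $a$ collinear points. The defect is monotone under inclusion.

A *small normal* is a vector $(s,-1)^{\mathsf T}$ with $s\in\mathbb Z$ and $|s|\le7q^2$. For a tuple $M=(M_1,\dots,M_8)$ of $2\times2$ matrices, the products $\nu^{\mathsf T}M$ and $M\nu$ are taken componentwise.

**Lemma 5.** *Let $V=\mathbb Z_X^{27}$. There are maps $y\colon V\to\mathbb Z^3$ and $M\colon V\to(\mathbb Z^{2\times2})^8$, with all entries in $[X^{10}]$, that have the following properties.*

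*(a) The map $y$ is injective, and no three of the points $(y(v),M(v))$ are collinear.*

*(b) For small normals $\nu,\nu'$, let*
$$\pi_{\nu,\nu'}(v)=\bigl(y(v),\ \nu^{\mathsf T}M(v),\ M(v)\nu'\bigr).$$
*If $T\subseteq V$ contains the elements of $V$ independently, each with probability at most $a/X$, then*
$$\mathbb E\operatorname{def}(\pi_{\nu,\nu'}(T))\le X^{26}/a^3.$$

**Theorem 1 (restated).** *Assuming ETH, there is a constant $c>0$ such that Line Cover cannot be solved in $2^{ck\log\log k}n^{O(1)}$ time, even if all coordinates are integers bounded by a polynomial in $n$.*

*Proof.* Let $\Phi$ be a formula with at most $N$ variables, at most $N$ clauses, and at most three occurrences of each variable. In deterministic time $2^{O(N/\log\log N)}$ we construct a list of Line Cover instances, each with $N^{O(1)}$ points and with $k=O(N/\log\log N)$. The formula is satisfiable if and only if the list contains a yes-instance. An algorithm as in the theorem would then decide $\Phi$ in time $2^{(O(c)+o(1))N}$, which contradicts ETH for small $c$.

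We begin with an overview. The instances have two kinds of points, *anchors* and *tokens*. The line that covers an anchor selects a word of $\log q$ bits. If two selections are incompatible, we put a token where their lines cross. The selections are then consistent exactly when no token is covered twice. The tokens missed by the selected lines are collected by further lines, $a$ at a time. Since $a$ is much larger than $q$, these lines add little to $k$, and the budget leaves no room for covering a point twice.

There are two main obstacles. First, the tokens must be collectable although their positions encode an arbitrary formula. Second, the anchors determine the tokens, yet no three anchors may be collinear. Parts (b) and (a) of Lemma 5 resolve these, respectively. The collection leaves a few exceptional tokens, which we guess.

**A layered constraint system.** We use *layers* $0,\dots,323$. Layer $t$ has a *block* $(t,u)$ for every address $u\in\mathbb Z_X^{162}$. Let $H=324X^{162}$ be the number of blocks. Each block has $q$ *registers*, and each register has $\log q$ one-bit *slots*. A register thus holds one of $q$ possible *words*.

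Split the slots of each register into triples. Give each variable of $\Phi$ a triple in layer $0$ and each clause a triple in layer $323$. For each occurrence of a variable in a clause, match a slot of the variable with a slot of the clause. Extend this matching to a bijection between the slots of the two layers.

Apply Proposition 3, treating the position inside a block as part of the last coordinate. For each $t\in[323]$ we obtain a coordinate $b_t$ and a perfect matching between the slots of layers $t-1$ and $t$, such that the addresses of matched slots agree outside $b_t$. Two blocks are *adjacent* if they contain matched slots. Every block has a neighbor, and it has at most $q\log q$ neighbors in each adjacent layer.

A word is *admissible* for a register of layer $0$ if it is constant on each triple. It is admissible for a register of layer $323$ if it satisfies the clauses placed there. In the other layers all words are admissible. Then $\Phi$ is satisfiable if and only if the registers can be filled with admissible words so that matched slots agree.

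**Guesses.** We branch over all choices of the following data:

1. for each block, a sorted list of $q$ words, with repetitions allowed;
2. maps $y,M$ with entries in $[X^{10}]$ that satisfy Lemma 5(a);
3. a function $\varphi\colon V\to\mathbb Z_X$.

The number of choices is at most $4^{qH}X^{O(X^{27})}=2^{O(qH)}$.

An *option* of a block is a pair $\alpha=(i,j)\in[q]^2$. It assigns the $j$th word of the block's list to register $i$. Two options of adjacent blocks *conflict* if one of them assigns an inadmissible word, or if they give different values to two matched slots.

**Templates.** For $\rho\in\{0,1\}$ we define a template with $2q$ anchors of the form $(s,s^2)$. Left anchor $i\in[q]$ has $s=i+2\rho q^2$, and right anchor $j\in[q]$ has $s=2qj+2\rho q^2$.

We identify the option $\alpha=(i,j)$ with the line through these two anchors. Its slope is $i+2qj+4\rho q^2$. We also add a *dummy line* $\alpha^*$, whose slope is the negative of this and which passes through $(0,-1)$. It contains no anchor. The $4q^2$ lines of the two templates have distinct slopes, and each line $\alpha$, option or dummy, has a small normal $\nu_\alpha$.

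**Placing the blocks.** Split the $162$ address coordinates into six *groups* of size $27$. The restriction $u|_J$ of an address to a group $J$ is an element of $V$. Choose groups $J_0,\dots,J_{324}$ such that $J_t$ differs from $J_{t-1}$ and $J_{t-2}$ and contains none of $b_{t-1},b_t,b_{t+1}$, ignoring undefined terms. At most five groups are excluded at each step, so a greedy choice works.

The *class* $\kappa(B)$ of a block $B=(t,u)$ consists of $t$ and the coordinates of $u$ outside $J_t\cup J_{t+1}$, with one modification: for $t\ge1$, the coordinate $u_{b_t}$ is replaced by $u_{b_t}+\varphi(u|_{J_t})$. A block is determined by its class together with $y(u|_{J_t})$ and $y(u|_{J_{t+1}})$.

Let $\mathbf g_\kappa$, $\mathbf e_{t,J,i}$, and $\mathbf f_{t,J,i}$ be vectors in the plane whose coordinates are distinct indeterminates. Block $B=(t,u)$ receives a copy of template $t\bmod2$, translated by
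$$\mathbf o_B=\mathbf g_{\kappa(B)}+\sum_{J\in\{J_t,J_{t+1}\}}\left(\sum_{i=1}^3y_i(u|_J)\,\mathbf e_{t,J,i}+\sum_{i=1}^8\widetilde M_i(u|_J)\,\mathbf f_{t,J,i}\right).\tag{2}$$
Here $\widetilde M_i=M_i$ for even $t$, and $\widetilde M_i=M_i^{\mathsf T}$ for odd $t$. We denote the translated copy of line $\alpha$ by $(B,\alpha)$.

**Tokens.** Consider adjacent blocks $B,B'$, an option $\alpha$ of $B$, and an option $\beta$ of $B'$.

- If the options conflict, we place one token, at $(B,\alpha)\cap(B',\beta)$.
- Otherwise we place two tokens, at $(B,\alpha)\cap(B',\beta^*)$ and at $(B,\alpha^*)\cap(B',\beta)$.

Let $S$ consist of all anchors and tokens. Let $S(B,\alpha)$ consist of those placed on $(B,\alpha)$ by this construction. Every option of $B$ has two anchors and exactly $s_B=q^2\deg(B)$ tokens, where $0<s_B<a$. A dummy line of $B$ has at most $s_B$ tokens. In total there are at most $aH$ tokens.

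The token on lines $(B,\alpha)$ and $(B',\beta)$ has position
$$A\,\mathbf o_B+(I-A)\,\mathbf o_{B'}+\mathbf c,\tag{3}$$
where $\mathbf c$ depends only on $\alpha$ and $\beta$. The matrix $A$ is the projection whose kernel is the direction of $\alpha$ and whose image is the direction of $\beta$. Both $A$ and $I-A$ have rank one and trace one.

Suppose that $B=(t-1,u)$ and $B'=(t,u')$, and put $v=u|_{J_t}=u'|_{J_t}$. The *bin* of this token is
$$\bigl(t,\ \alpha,\ \beta,\ \text{the coordinates of }u\text{ outside }J_t,\ u'_{b_t}+\varphi(v)\bigr).$$
There are at most $aX^{136}$ bins. Within a bin, a token is determined by $v$. Its *image* is $\pi_{\nu,\nu'}(v)$, where $\nu$ is the normal of its line from the even layer and $\nu'$ is the normal of its line from the odd layer.

**Claim 1.** *As formal expressions, the points of $S$ are distinct. Three of them are collinear identically in the indeterminates if and only if they belong to one set $S(B,\alpha)$, or they belong to one bin and have collinear images.*

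*Proof.* The points of $S(B,\alpha)$ are collinear by construction. Within a bin, both classes are fixed, and the only terms of (2) that vary are those of $J_t$. A token depends on the two offsets only through $\langle\nu_\alpha,\mathbf o_B\rangle$ and $\langle\nu_\beta,\mathbf o_{B'}\rangle$. Its position is therefore an affine function of its image. This proves the "if" direction.

Conversely, suppose that $\det(p_2-p_1,p_3-p_1)$ vanishes identically. After homogenization, the entries of this matrix are linear forms. If an entry is zero, then a whole row or column is zero. Otherwise, unique factorization shows that the rows or the columns are proportional over $\mathbb Q$. This leaves two cases.

*Case 1: $\langle\nu,p_1\rangle=\langle\nu,p_2\rangle=\langle\nu,p_3\rangle$ for a constant vector $\nu\ne0$.*

For any $\nu\neq0$, the form $\langle\nu,\mathbf o_B\rangle$ determines both $\nu$ and $B$, through the coefficients of the vectors $\mathbf g$ and $\mathbf e$. For an anchor $p$ of $B$, this form is the linear part of $\langle\nu,p\rangle$. For the token (3), the linear part is
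$$\langle A^{\mathsf T}\nu,\mathbf o_B\rangle+\langle(I-A)^{\mathsf T}\nu,\mathbf o_{B'}\rangle.$$
The two terms involve disjoint sets of indeterminates. Moreover, $A^{\mathsf T}\nu$ is a multiple of $\nu_\alpha$, and $(I-A)^{\mathsf T}\nu$ is a multiple of $\nu_\beta$. If both terms are nonzero, they determine $B,B',\alpha,\beta$ and hence the token.

A linear part shared by two different points is therefore $\langle\nu,\mathbf o_B\rangle$ for a single block $B$. Each point with this linear part is an anchor of $B$, or a token placed on the unique line $(B,\alpha)$ normal to $\nu$. No three anchors of a template are collinear, so one of $p_1,p_2,p_3$ is such a token. Hence all three belong to $S(B,\alpha)$.

The same argument, with a vector $\nu$ normal to no template line, shows that the points are formally distinct.

*Case 2: $\sum_i\lambda_ip_i=0$ for constants with $\sum_i\lambda_i=0$, not all zero.*

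The points are distinct, so every $\lambda_i$ is nonzero. Consider the coefficient matrices of the vectors $\mathbf g_\kappa$. An anchor involves one class, with coefficient $I$. A token involves two classes in consecutive layers, with coefficients of rank one and trace one. Every class that occurs must occur in at least two of the three points.

- *Three anchors.* They have the same class. By Lemma 5(a), applied to the coefficients of the vectors $\mathbf e$ and $\mathbf f$, they belong to the same block. This is impossible.
- *Two anchors and one token.* Each class of the token is shared with one anchor. Then $I$ is proportional to a matrix of rank one, which is impossible.
- *One anchor and two tokens.* At most two classes occur. Taking traces at the class not involved in the anchor shows that the tokens' multipliers sum to zero. The anchor's multiplier is then zero, a contradiction.

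So all three points are tokens, and at most three classes occur. With three classes, the tokens would form a triangle on them, which is impossible because each token joins consecutive layers. Thus all three tokens involve the same two classes, in layers $t-1$ and $t$. Their matrices in (3) satisfy $\sum_i\lambda_iA_i=0$.

Suppose first that the $A_i$ are not all equal. Then they are pairwise distinct and, having trace one, pairwise linearly independent. Their linear relation is therefore unique up to scaling, and the same holds for the matrices $I-A_i$. Comparing the coefficients of the vectors $\mathbf e$ shows that the three tokens have the same $y$-values in each layer. Hence they have the same two blocks. The matrix $\lambda_1A_1+\lambda_2A_2=-\lambda_3A_3$ is singular, so $A_1$ and $A_2$ have a common kernel or a common image, which $A_3$ shares. The tokens were thus placed on a common line.

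Suppose next that $A_1=A_2=A_3$, so that the tokens have the same $\alpha$ and $\beta$. The class in layer $t$ determines $u|_{J_{t-1}}$ and $u'_{b_t}+\varphi(v)$. Given $u|_{J_{t-1}}$, the class in layer $t-1$ determines the remaining coordinates of $u$ outside $J_t$. Hence the tokens belong to one bin. The coefficients of the vectors $\mathbf e$ and $\mathbf f$ for $J_t$, in both layers, show that their images satisfy the same affine relation. ∎

We now substitute integers for the indeterminates, one at a time, keeping all nonzero determinants and coordinate differences nonzero. There are $N^{O(1)}$ such polynomials, and each excludes at most two values per step. Integers of size $N^{O(1)}$ therefore suffice. All denominators are differences of slopes, so scaling by $(14q^2)!=N^{o(1)}$ makes the coordinates integral.

Two points belong to at most one common set $S(B,\alpha)$, and two tokens of one bin belong to none. Claim 1 thus yields:

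> $(\ast)$ If a line contains at least three points of $S$, then these points form a set $S(B,\alpha)$, or they are tokens of one bin with collinear images.

**The instances.** Give each token weight $1/a$. Give each anchor of $B$ weight $(1-s_B/a)/2$, which lies strictly between $0$ and $1/2$. The points of an option have total weight exactly one.

We branch once more. Choose at most $H/a^2$ options with pairwise disjoint point sets, and delete all their points. Then delete at most $H/a^2$ further tokens. There are $2^{O(H)}$ choices. Let $S'$ be the remaining set and $k$ its total weight. We output $(S',k)$ if $k$ is an integer and no line contains more than $a$ tokens of $S'$.

We have $k\le qH+H=O(N/\log\log N)$. The whole list is constructed in time $2^{O(qH)}=2^{O(N/\log\log N)}$. Every instance keeps at least $qH=N^{1-o(1)}$ points, so its coordinates are polynomial in its size. It remains to prove correctness.

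**From a cover to an assignment.** Suppose that an output set $S'$ is covered by $k$ lines. A line with at most two points has weight less than one. By $(\ast)$ and the output condition, every line has weight at most one. Moreover, a line of weight one that contains an anchor is an option none of whose points was deleted.

The total weight is $k$. Hence every line of the cover has weight one, and no point is covered twice. Take the options in the cover together with the deleted options. Their point sets are pairwise disjoint and contain all anchors. In particular, they assign exactly one word to each register. No two of them conflict, since conflicting options share a token. Every block has a neighbor, so all assigned words are admissible. Matched slots agree as well. Therefore $\Phi$ is satisfiable.

**From an assignment to a cover.** Suppose that $\Phi$ is satisfiable, and fill the registers accordingly. For each block, guess the sorted list of the words in its registers. Match each register to its own position in this list, and call the resulting options *selected*. Their point sets are pairwise disjoint and contain all anchors.

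Take $y$ and $M$ from Lemma 5, and let $\varphi$ be uniformly random. Fix a bin and an element $v\in V$. Together they determine the block $B=(t-1,u)$. Whether the bin has a token with this $v$ depends only on $\varphi(v)$. Since $B$ has at most $q\log q\le a$ neighbors in layer $t$, this happens with probability at most $a/X$. These events are independent for distinct $v$.

By Lemma 5(b), the expected sum of the defects of the images of all bins is at most
$$aX^{136}\cdot X^{26}/a^3\le H/a^2.$$
Fix a function $\varphi$ for which the sum is at most $H/a^2$.

Let $D_1$ be the set of tokens that lie on a line with more than $a$ tokens. By $(\ast)$, their images are crowded in their bins. In each bin, consider the tokens that are neither in $D_1$ nor on a selected option. Greedily extract disjoint collinear $a$-tuples from them, and let $D_2$ be the set of tokens left over in all bins. By Claim 1 and the definition of the defect,
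$$|D_1|+|D_2|\le H/a^2.$$

Delete every selected option that meets $D_1$, and then delete the remaining tokens of $D_1\cup D_2$. This is one of our branches. In the resulting set $S'$, no line has more than $a$ tokens. The surviving selected options and the extracted $a$-tuples partition $S'$ into collinear sets of weight one. Thus $k$ is an integer, and $(S',k)$ is a yes-instance on the list. ∎

## 4 Points in general position with line-rich projections

In this section we prove Lemma 5. In an ordinary grid of bounded dimension, a few short directions carry far more points than the others. A random sample then has overfull lines before it has enough collinear $a$-tuples. We first remove the short directions by a congruence condition. We then attach matrices that destroy all collinear triples but often become equal after projection. Finally, we bound the defect of a random sample.

Let $\omega=a^5-a^4/2$ and $R=2^\omega$. Let $m$ be the product of the first $\omega$ primes that exceed $16$ and are congruent to $1$ modulo $4$. Then $\log m=O(a^5\log a)$, so $m$ and $R$ are both $X^{o(1)}$. Put
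$$p=\frac aX,\qquad L_0=\left\lfloor\frac{2^{-a^4}X}{50a^2}\right\rfloor,\qquad\Lambda=50aL_0.$$
Thus $L_0=X^{1-o(1)}$ and
$$2^{-a^4-1}\le p\Lambda\le2^{-a^4}.\tag{4}$$

For a positive integer $Z$, set $L=L_0Z^{24}$ and $Y=\lceil\sqrt m\,\rceil L$, and define
$$G=\bigl\{(x,z)\in[Y]^2\times[mL]:\ z\equiv|x|^2\pmod m\bigr\}.$$
Then $|G|=Y^2L$. Choose the least $Z$ with $|G|\ge X^{27}$. This gives $Z=X^{1/3+o(1)}$, $L=X^{9+o(1)}$, and $|G|\le2X^{27}$. We identify $\mathbb Z^2$ with the Gaussian integers.

**Claim 2.**

*(i) The set $G$ has $R$ partitions, each into at most $D=3Y^2$ collinear sets, such that any two points share a part in at most one partition.*

*(ii) Fix a point of $G$. Each line $\ell$ joining it to another point of $G$ can be assigned a number $\sigma(\ell)\ge1$ such that*
$$|\ell\cap G|\le3L/\sqrt{\sigma(\ell)}+R$$
*and, for every $s\ge1$, at most $28Rs^5$ of these lines have $\sigma(\ell)\le s$.*

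*Proof.* (i) There are $R$ pairwise non-associate Gaussian integers $\gamma$ with $|\gamma|^2=m$. No two are parallel. For each $\gamma$, consider the step
$$(x,z)\mapsto(x+\gamma,z+w),\qquad\text{where }0\le w<m\text{ and }w\equiv2\langle x,\gamma\rangle\pmod m.$$
It is invertible, preserves the congruence defining $G$, and does not change $w$. Its orbits therefore partition $G$ into collinear sets.

Each part has a last point, from which the step leaves the box. At most $2\sqrt m\,YL\le2Y^2$ points leave in the $x$-coordinates, and at most $Y^2$ leave in the $z$-coordinate. Parts for different $\gamma$ have different directions, so they share at most one point.

(ii) Let $(x,z)$ be the fixed point, and let $(\delta,w)$ be a primitive integer direction of $\ell$. The line with $\delta=0$ has $L$ points, and we give it $\sigma=1$. For $\delta\ne0$, put
$$g=\gcd\bigl(m,\ |\delta|^2,\ w-2\langle x,\delta\rangle\bigr),\qquad h=\frac mg,\qquad\sigma=h\max\left\{\frac{|\delta|}{\sqrt m},\frac{|w|}m\right\}.$$
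Since $|\delta|^2\ge g$, we have $\sigma\ge\sqrt h$.

If $(x,z)+j(\delta,w)\in G$, then $j$ lies in an interval of length at most $3Lh/\sigma$, and
$$j\bigl(w-2\langle x,\delta\rangle\bigr)-j^2|\delta|^2\equiv0\pmod m.$$
This polynomial in $j$ is nonzero modulo every prime factor of $h$. If $h$ has $f$ prime factors, there are thus at most $2^f$ roots modulo $h$. We have $2^f\le R$, and $2^f\le h^{1/4}\le\sqrt\sigma$ because all the primes exceed $16$. Hence
$$|\ell\cap G|\le2^f(3L/\sigma+1)\le3L/\sqrt\sigma+R.$$

Now suppose that $\sigma\le s$. There are at most $s^2$ choices of $h$. Since $g$ divides $|\delta|^2$, we can write $\delta=\gamma\delta'$, where $\gamma$ is one of at most $R$ non-associate Gaussian integers of norm $g$. Then $|\delta'|\le s/\sqrt h\le s$. Also, $|w|\le sg$, and $\delta$ determines $w$ modulo $g$. The number of lines is therefore at most $1+s^2R(2s+1)^3\le28Rs^5$. ∎

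**Claim 3.** *There is a map $M\colon G\to([Z]^{2\times2})^8$ such that no three of the points $(y,M(y))$, $y\in G$, are collinear, and the following holds. For all small normals $\nu,\nu'$, the map $y\mapsto(\nu^{\mathsf T}M(y),M(y)\nu')$ has at most $aZ^{24}$ nonempty fibers. Every such fiber $F$ and every line $\ell$ satisfy*
$$|\ell\cap F|\le12aZ^{-24}|\ell\cap G|+\sqrt X.\tag{5}$$

*Proof.* Choose a prime $P\equiv3\pmod4$ with $mL<P\le2mL$. Color $(x,z)\in G$ by $z-|x|^2\bmod P$. We show that no line contains three points of one color. Along a primitive direction $(\delta,w)$, the color changes after $j$ steps by $j(w-2\langle x,\delta\rangle)-j^2|\delta|^2$. Distinct points of $G$ on the line have distinct values of $j$ modulo $P$. Three equal colors would force both coefficients to vanish modulo $P$. As $-1$ is not a square modulo $P$, this gives $\delta\equiv0$ and then $w\equiv0$, contradicting primitivity.

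Let $\mathcal M$ be a largest set of points of $([Z]^{2\times2})^8=[Z]^{32}$ with a common Euclidean norm. Then
$$|\mathcal M|\ge Z^{30}/32=X^{10+o(1)}>P.$$
Choose a uniformly random injection from the colors to $\mathcal M$, and let $M(y)$ be the image of the color of $y$. A line meets a sphere in at most two points. So three collinear points $(y,M(y))$ would have equal matrices and thus equal colors, which is impossible.

Fix $\nu=(s,-1)^{\mathsf T}$ and $\nu'=(s',-1)^{\mathsf T}$. On $2\times2$ matrices, the map $Q\mapsto(\nu^{\mathsf T}Q,Q\nu')$ has rank three, with kernel spanned by $K=(1,s)^{\mathsf T}(1,s')$. Its value is determined by three of its coordinates, each an integer of size $O(q^2Z)$. It therefore takes $O(q^{48}Z^{24})\le aZ^{24}$ values on $8$-tuples.

Next, fix $Q=(Q_1,\dots,Q_8)\in\mathcal M$. Any tuple in $\mathcal M$ with the same value has the form $(Q_i+j_iK)_{i=1}^8$, where the $j_i$ are integers because $K$ has an entry equal to one. Equality of the norms gives
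$$\sum_{i=1}^8\bigl(\|K\|^2j_i+\langle Q_i,K\rangle\bigr)^2=\sum_{i=1}^8\langle Q_i,K\rangle^2=O(q^8Z^2).$$
By Jacobi's bound, there are $O(q^{24}Z^6)$ solutions. Each value is thus taken on at most an $aZ^{-24}$ fraction of $\mathcal M$.

Fix a value and a line $\ell$. Any $j$ specified colors all receive tuples with this value with probability at most $(aZ^{-24})^j$. Each color occurs at most twice on $\ell$. By (1), inequality (5) fails with probability at most $2^{-\sqrt X/2}$. There are only $X^{O(1)}$ choices of normals, values, and lines through two points of $G$. Hence some injection satisfies all the inequalities. ∎

*Proof of Lemma 5.* Let $y$ identify $V$ with any $X^{27}$ points of $G$, and take $M$ from Claim 3. The entries lie in $[X^{10}]$, and (a) holds.

For (b), fix the normals and regard $\pi=\pi_{\nu,\nu'}$ as a map on all of $G$. By monotonicity, we may assume that $T$ contains each point of $G$ independently with probability exactly $p$. Claim 2(ii) and (5) give, for every fiber $F$,
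$$|\ell\cap F|\le36aL_0/\sqrt{\sigma(\ell)}+2\sqrt X\le\Lambda.\tag{6}$$
We show that each of the two terms of the defect has expectation $o(X^{26}/a^3)$.

*Crowded points.* Given that $y\in T$, the probability that $\pi(y)$ is crowded is at most
$$\sum_\ell\bigl(p\,|\ell\cap\pi(G)|\bigr)^a,$$
where $\ell$ ranges over the lines joining $\pi(y)$ to other points of $\pi(G)$. The lines with at most $4\sqrt X$ points contribute at most $|G|(4a/\sqrt X)^a\le2^{-a^4}$.

A line along which $(\nu^{\mathsf T}M,M\nu')$ is not constant has only $O(q^2Z)\le\sqrt X$ points. Every remaining line therefore corresponds to a line within the fiber of $y$. By (6), it has at most $2\Lambda/\sqrt\sigma$ points. Splitting the range of $\sigma$ dyadically and using Claim 2(ii) and (4), these lines contribute at most
$$(2p\Lambda)^a\sum_{j\ge0}28R\,2^{5(j+1)}2^{-ja/2}=O\bigl(R(2p\Lambda)^a\bigr)=O\bigl(2^{a-a^4/2}\bigr).$$
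Multiplying by $p|G|\le2aX^{26}$ gives the required bound.

*Subsets with no $a$ collinear points.* Put $\varepsilon=a^{-7}$ and fix a fiber $F$. We claim that the largest subset of $T\cap F$ with no $a$ collinear points has expected size at most $7\varepsilon pD\Lambda$. This is immediate if $|F|<\varepsilon D\Lambda$, so assume otherwise.

Restrict the partitions of Claim 2(i) to $F$. By (6), their parts have size at most $\Lambda$, and so $|F|\le D\Lambda$. Let $\mathcal H$ be the hypergraph on $F$ whose edges are the $a$-subsets of parts. Then
$$e(\mathcal H)\le RD\Lambda^a,\qquad\Delta_j\le\Lambda^{a-j}\quad\text{for }j\ge2.$$
By convexity, every set of at least $\varepsilon D\Lambda$ vertices spans at least $RD(\varepsilon\Lambda/a)^a$ edges. Let $\theta=\frac12(\varepsilon/a)^a$. It follows that $\bar d\ge\theta R\Lambda^{a-1}$, and that a set spanning at most $\theta e(\mathcal H)$ edges has fewer than $\varepsilon D\Lambda$ vertices.

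Take $\tau=2^{-a^2}p$. Since $\tau\Lambda\le1$, inequality (4) gives
$$\frac{\Delta_j}{\bar d\,\tau^{j-1}}\le\frac1{\theta R(\tau\Lambda)^{a-1}}\le2^{-a^4/2+O(a^3)}.$$
Thus Proposition 4 applies. Using $\log(1/\tau)=O(a^6)$, we obtain a family $\mathcal C$ with
$$\log|\mathcal C|\le2^{O(a\log a)}\tau D\Lambda\le\varepsilon pD\Lambda.$$

Every subset of $F$ with no $a$ collinear points is independent in $\mathcal H$, so it lies in a member of $\mathcal C$. Every member has fewer than $\varepsilon D\Lambda$ points. By (1) and a union bound, the probability that some member contains at least $6\varepsilon pD\Lambda$ points of $T$ is at most $2^{-5\varepsilon pD\Lambda}$. Since $\varepsilon pD\Lambda=X^{18+o(1)}$, this event contributes $o(1)$ to the expectation. This proves the claimed bound for $F$.

Within a fiber, $\pi$ preserves collinearity. Summing over the fibers, the second term of the defect has expectation at most
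$$aZ^{24}\cdot7\varepsilon pD\Lambda=1050\,\varepsilon a^3|G|/X=O(X^{26}/a^4).$$
This completes the proof. ∎

## 5 Hardness of covering and clustering with flats

**Theorem 2 (restated).** *Fix $1\le r<d$. Assuming ETH, there is a constant $c>0$ such that no algorithm decides in $2^{ck\log\log k}n^{O(1)}$ time whether $n$ points in $\mathbb R^d$ lie on $k$ flats of dimension $r$. In particular, this running time is impossible for Hyperplane Cover, and for approximating Line Clustering or Projective Clustering within any finite factor.*

*Proof.* Let $(S,k)$ be an instance of Line Cover, where we may assume $k\le|S|$. Replace each $p\in S$ by the points
$$(p,j,j^2,\dots,j^{r-1})\in\mathbb R^{r+1}\subseteq\mathbb R^d,\qquad j\in[(r-1)k+1].$$
For $r=1$, this leaves $S$ unchanged. If $k$ lines cover $S$, then their products with $\mathbb R^{r-1}$ cover the new points.

Conversely, an $r$-flat meets $\mathbb R^{r+1}$ in a subset of a hyperplane of that space. So suppose that $k$ hyperplanes of $\mathbb R^{r+1}$ cover the new points. For each $p$, one of them contains at least $r$ of the points that replace $p$. On these points, its equation is a polynomial in $j$ of degree at most $r-1$, which must then be zero. The hyperplane is therefore $\ell\times\mathbb R^{r-1}$ for a line $\ell$ through $p$. These lines cover $S$.

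The parameter is unchanged, so Theorem 1 gives the first statement. An approximation algorithm with a finite ratio returns cost zero exactly when a cover exists, which gives the second. ∎

## 6 Conclusion

Under ETH, Line Cover has no single-exponential parameterized algorithm, and the same is true of its generalizations to flats. The best possible dependence on $k$ for Line Cover now lies between $2^{\Omega(k\log\log k)}$ and $2^{O(k\log k)}$.

Closing this gap is the main open question. In our reduction, a line with $q$ options needs $q^{\Theta(1)}$ tokens, while a collecting line holds only polylogarithmically many. This limits each line to $O(\log\log k)$ bits, so optimizing our constants would not improve the order of the exponent.

A second question concerns the dimension. Theorem 2 gives the same exponent for every fixed $d$, whereas the known algorithms for Hyperplane Cover have exponent $\Theta(dk\log k)$. Since two hyperplanes can share many points when $d\ge3$, a matching lower bound may be easier to prove there.
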